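\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\cR}{\mathcal{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Gg}{\Gamma^{geom}}

\begin{document}

\title[Local zeta functions and arithmetic Newton polygons]{Local zeta functions for curves and arithmetic Newton polygons: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Saia and Z\'u\~niga-Galindo listed the possible poles of the Igusa local zeta function of an arithmetically non degenerate polynomial in two variables, in terms of its geometric and arithmetic Newton polygons. We give a short proof of their theorem over any non-archimedean local field. It consists of one elementary statement about a Newton polygon, applied twice. The printed theorem needs three corrections, as we show by examples, and it is the corrected theorem that we prove.
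\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a non-archimedean local field with valuation $v$, ring of integers $O$, uniformizer $\pi$ and a residue field of $q$ elements. We write $|z|=q^{-v(z)}$, and $|dxdy|$ for the Haar measure on $K^2$ giving $O^2$ volume one. The Igusa local zeta function of a non-constant $f\in K[x,y]$ is
\[
Z(s,f)=\int_{O^2}|f(x,y)|^s\,|dxdy|,\qquad \operatorname{Re}(s)>0 .
\]
In characteristic zero it is a rational function of $q^{-s}$, by a theorem of Igusa \cite{I}.

Saia and Z\'u\~niga-Galindo \cite{SZ} attached to $f$ a family $\Gamma^A(f)$ of \textit{arithmetic Newton polygons}. Their main theorem \cite[Theorem 6.1]{SZ} says that if $f$ is \textit{arithmetically non degenerate}, then the real parts of the poles of $Z(s,f)$ lie in an explicit set
\[
\{-1\}\cup\cP(\Gg(f))\cup\cP(\Gamma^A(f)).
\]
The purpose of this paper is to give a short proof (Theorem \ref{main}).

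Taken word for word, the statement in the arXiv version of \cite{SZ} is false, and three corrections are needed. Non degeneracy at a vertex must be required of the leading terms of the face function. Roots outside $O$ must be kept in the list. Singular points on the coordinate axes must be taken into account. Section 4 gives a counterexample for each point. We make no other restriction, and our list is otherwise shorter than the printed one. For completeness, Proposition \ref{iterate} also treats the polynomials that satisfy the printed hypothesis but not the corrected one.

The proof cuts a small ball around a singular point into sectors and strips. On a sector $|f|$ is the absolute value of a monomial, and the integral is a geometric series. A strip becomes a \emph{compact} set after a monomial substitution, so it can be examined one point at a time. Only finitely many of its points need attention, and at each of them the Newton polygon is an arithmetic Newton polygon in dual form. Applying the same argument there finishes the proof. We keep track of denominators only, and do not compute the numerator of $Z(s,f)$.

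For polynomials non degenerate in the sense of Kouchnirenko, the relation between poles and Newton polygons goes back to Varchenko \cite{Var}; see \cite{DH}, \cite{ZG} for the $p$-adic case. We take the monomial substitutions and the summation over cones from this theory. The proof in \cite{SZ}, adapted to twisted zeta functions in \cite{AL}, uses the stationary phase formula, a perturbation lemma, and explicit summation of series involving integer parts. For arbitrary curves the poles can be studied on an embedded resolution, where most candidates have to be cancelled by means of relations among the numerical data \cite{L}, \cite{V}, \cite{IS}.

The closest arguments to ours are the recursions along Newton's algorithm in \cite{ACLM} and \cite[Section 3]{CV}, which compute motivic zeta functions by counting arcs. The idea of carrying a weight $|x|^{\nu-1}$ through the recursion comes from there. A $p$-adic recursion is given in \cite{HLN}. It uses regular fans, assumes compatibility with reduction modulo $\pi$, and removes false poles afterwards. Separating the regions where one monomial dominates from thickened regions along the edges is a familiar device in harmonic analysis \cite{PS}, \cite{G}, and the local computation in Section 2 is Igusa's. What we add is the use of compactness on the strips. It makes reduction modulo $\pi$ and the stationary phase formula unnecessary, and no auxiliary pole ever has to be cancelled.

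The characteristic of $K$ and of its residue field are arbitrary unless otherwise stated. The proof of the main theorem quotes only the inverse function theorem and the change of variables formula for $K$-analytic maps \cite[Chapter 2 and Proposition 7.4.1]{I}.

Section 2 fixes notation and treats smooth points. Section 3 computes a model case, needed only for the counterexamples. Section 4 contains the definitions and the examples. Section 5 proves the statement about one Newton polygon, and Section 6 deduces the main result.

\section{Preliminaries}

\subsection{Geometric Newton polygons}

Let $0\neq F\in K[x,y]$. A \textit{singular point} of $F$ is a point of $K^2$ where $F=F_x=F_y=0$, and the \textit{torus} is $(K^\times)^2$. The \textit{geometric Newton polygon} $\Gg(F)$ is the convex hull of $\operatorname{supp}(F)+\mathbb{R}_+^2$. Its \textit{facets} are its one-dimensional faces, including the two unbounded ones. A facet $\gamma$ has a primitive inner normal $(a,b)\in\mathbb{N}^2$ and lies on a line $\langle(a,b),\cdot\rangle=N_\gamma$. For an integer $\nu\geq1$ we put
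\[
\cP(F,\nu)=\Bigl\{-\frac{a\nu+b}{N_\gamma}\Bigm| \gamma\text{ a facet},\ N_\gamma\neq0\Bigr\},\qquad \cP(\Gg(F))=\cP(F,1).
\]

To a facet $\gamma$ we attach the map
\[
\Phi_\gamma(u,t)=(u^at^{a'},u^bt^{b'}),\qquad ab'-ba'=1,\quad 0\leq a'<a,
\]
except that $\Phi_\gamma(u,t)=(t,u)$ if $(a,b)=(0,1)$. It restricts to an automorphism of the torus, and $t=y^a/x^b$ if $\gamma$ is bounded. Let $F=\sum_jF_j$ be the decomposition into non-zero quasihomogeneous parts for the weight $(a,b)$, of degrees $N_\gamma=d_0<d_1<\cdots$. Then
\begin{equation}\label{parts}
F_j\circ\Phi_\gamma=u^{d_j}g_j(t),\qquad g_j\in K[t].
\end{equation}
The \textit{roots of $\gamma$} are the roots of $g_0$ in $K^\times$. By (\ref{parts}), the \textit{face function} $F_0$ has no singular point in the torus if and only if $\gamma$ has no multiple root. For $\theta\in K^\times$ we set
\begin{equation}\label{transform}
F^{\gamma,\theta}(u,z)=F\circ\Phi_\gamma(u,\theta+z)=\sum_ju^{d_j}g_j(\theta+z).
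\end{equation}

We shall integrate the densities
\[
\omega(F,\nu)=|F|^s\,|x|^{\nu-1}\,|dxdy|.
\]
The map $\Phi_\gamma$ pulls $|dxdy|/|xy|$ back to $|dudt|/|ut|$, and $|t|$ is constant near $\theta$. Hence, in the coordinates $(u,z)$,
\begin{equation}\label{pullback}
\Phi_\gamma^*\,\omega(F,\nu)=\text{const}\cdot\omega(F^{\gamma,\theta},a\nu+b)\quad\text{near }(u,t)=(0,\theta).
\end{equation}

\subsection{Local zeta functions and compact open sets}\label{tame}

Fix a set $\Lambda\subset\mathbb{R}$ containing $-1$. Let $\cR$ be the ring of rational functions of $q^{-s}$ all of whose poles have real part in $\Lambda$. For $\nu\geq 1$ it contains $1/(1-q^{-\nu-Ns})$ whenever $N=0$ or $-\nu/N\in\Lambda$.

A density $\omega$ is called \textit{tame at} $p$ if $\int_B\omega\in\cR$ for all sufficiently small balls $B=p+(\pi^nO)^2$. Two balls are nested or disjoint, so any cover of a compact set by balls contains a finite disjoint subcover. Therefore:
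\begin{quote}
$\omega$ is tame at every point of an open set $V$ if and only if $\int_U\omega\in\cR$ for every compact open $U\subset V$.
\end{quote}
In particular, tameness on an open set is preserved by analytic changes of coordinates.

\begin{lemma}\label{smooth}
\begin{enumerate}
\item If $p$ is not a singular point of $F$, and either $\nu=1$ or $p$ lies in the torus, then $\omega(F,\nu)$ is tame at $p$.
\item If $\cP(F,\nu)\subset\Lambda$, and $\theta\in K^\times$ is not a multiple root of the facet $\gamma$, then $\omega(F^{\gamma,\theta},a\nu+b)$ is tame at the origin.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases the density has, near the point $p$ in question, the form
\[
\text{const}\cdot|x|^{Ns+\mu-1}|G|^s\,|dxdy|,\qquad G(p)\neq0\ \text{ or }\ G_y(p)\neq0,
\]
with $N=0$ or $-\mu/N\in\Lambda$. In (1) take $G=F$, $N=0$, $\mu=1$, exchanging the variables if necessary. In (2) take $G=u^{-N_\gamma}F^{\gamma,\theta}$, $N=N_\gamma$, $\mu=a\nu+b$, and note that $G(0,z)=g_0(\theta+z)$.

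Near $p$, either $|G|$ is constant, or $(x,G)$ is a coordinate system whose Jacobian has constant absolute value. So it suffices to integrate $|x|^{Ns+\mu-1}|y|^{\epsilon s}$, $\epsilon\in\{0,1\}$, over an arbitrary ball. The integral of $|x|^{Ns+\mu-1}$ over a disc is a monomial in $q^{-s}$, divided by $1-q^{-\mu-Ns}$ if the disc contains $0$. It lies in $\cR$, and so does the integral in $y$.
\end{proof}

\section{A model case}\label{model}

Let $g=y^2-x^k$ with $k\geq3$ odd. The substitution $(x,y)\mapsto(\pi^2x,\pi^ky)$ gives
\[
(1-q^{-(k+2)-2ks})\,Z(s,g)=\int_U|g|^s\,|dxdy|,\qquad U=O^2\smallsetminus(\pi^2O\times\pi^kO).
\]
The compact open set $U$ contains no singular point of $g$. By Lemma \ref{smooth}(1) with $\Lambda=\{-1\}$, the right side is rational in $q^{-s}$ and has no pole with $\operatorname{Re}(s)>-1$. It is a non-zero power series in $q^{-s}$ with non-negative coefficients, so it converges and is positive for real $s>-1$. Thus $-\frac{k+2}{2k}$ is a pole of $Z(s,g)$.

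\section{Arithmetic Newton polygons and arithmetic non degeneracy}

\subsection{Definitions}

Let $\gamma$ be a facet of $\Gg(f)$ with normal $(a,b)$, and let $\theta$ be a root of $\gamma$. With the notation (\ref{parts}) for $F=f$, write
\[
g_j(\theta+z)=c_jz^{e_j}+\text{higher powers of }z,\qquad c_j\neq0 .
\]
If $\gamma$ is bounded, then $(y^a-\alpha x^b)\circ\Phi_\gamma=u^{ab}t^{ba'}(t-\alpha)$, so $e_j$ is the exponent of $y^a-\theta x^b$ in $f_j$, as in \cite{SZ}. The \textit{arithmetic Newton polygon} at $(\gamma,\theta)$ is
\[
\Gamma_{f,\theta}=\{(\tau,w)\in\mathbb{R}_+^2\mid w\leq\min_jw_j(\tau)\},\qquad w_j(\tau)=d_j-d_0+e_j\tau .
\]
Its upper boundary consists of consecutive pieces $w=\cD_i-d_0+\cE_i\tau$, $1\leq i\leq r+1$. They meet at the \textit{vertices} $Q_1,\dots,Q_r$, with abscissas $0<\tau_1<\dots<\tau_r$. We put
\[
\cP(\Gamma_{f,\theta})=\Bigl\{-\frac{a+b+\tau_i}{\cD_i+\cE_i\tau_i}\Bigm|1\leq i\leq r\Bigr\}\cup\Bigl\{-\frac1{\cE_{r+1}}\Bigr\},
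\]
omitting the last number if $\cE_{r+1}=0$. To a vertex $Q$ we attach the polynomial
\[
\widehat f_Q(u,z)=\sum c_ju^{d_j}z^{e_j},
\]
summed over the $j$ for which the line $w_j$ passes through $Q$.

We call $(\gamma,\theta)$ a \textit{singular pair} if $\theta$ is a multiple root of $\gamma$ and $\Phi_\gamma(0,\theta)$ is a singular point of $f$ in $O^2$. This point is the origin if $\gamma$ is bounded, and is $(0,\theta)$ or $(\theta,0)$ otherwise. Let $\Gamma^A(f)$ be the finite family of the polygons $\Gamma_{f,\theta}$ at the singular pairs, and let $\cP(\Gamma^A(f))$ be the union of their sets $\cP(\Gamma_{f,\theta})$.

\begin{definition}\label{nondeg}
The polynomial $f$ is \textit{arithmetically non degenerate} if it has no singular point in the torus, and neither has $\widehat f_Q$ for any vertex $Q$ of a polygon in $\Gamma^A(f)$.
\end{definition}

These notions describe the ordinary Newton polygon of $f^{\gamma,\theta}$.

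\begin{lemma}\label{dual}
The face functions of the bounded facets of $\Gg(f^{\gamma,\theta})$ are the polynomials $\widehat f_{Q_i}$, and
\[
\cP(f^{\gamma,\theta},a+b)\subset\cP(\Gg(f))\cup\cP(\Gamma_{f,\theta}).
\]
\end{lemma}

\begin{proof}
By (\ref{transform}), the support of $f^{\gamma,\theta}$ consists of the points $(d_j,e_j)$ and of points vertically above them. For $\tau>0$ the minimum of $\langle(1,\tau),\cdot\rangle$ on the support is therefore $d_0+\min_jw_j(\tau)$, attained at the points $(d_j,e_j)$ with $w_j(\tau)$ minimal. There are several such points exactly when $\tau$ is some $\tau_i$. The corresponding facet has face function $\widehat f_{Q_i}$ and contributes $-(a+b+\tau_i)/(\cD_i+\cE_i\tau_i)$. The unbounded facets contribute $-(a+b)/d_0$ and $-1/\min_je_j=-1/\cE_{r+1}$, when these denominators are non-zero.
\end{proof}

\subsection{Comparison with the printed definitions}\label{compare}

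We have departed from \cite[Definitions 4.4--4.6 and 5.1]{SZ} in three respects.
\begin{enumerate}
\item[(a)] There the vertex condition is imposed on $f_Q=\sum f_j$, summed over the lines through $Q$. We impose it on the sum $\widehat f_Q$ of the leading terms of these $f_j$. This is also what the original argument requires: the polynomial taken to be smooth at the end of the proof of \cite[Proposition 5.3]{SZ} depends on a parameter $m$, and only the leading terms survive as $m\to\infty$.
\item[(b)] There only the roots $\theta\in O$ contribute to the list.
\item[(c)] There the weights are positive, so only bounded facets carry arithmetic polygons. This matters only if $f$ has a singular point on an axis other than the origin.
\end{enumerate}
The remaining differences strengthen the theorem. We do not require the $f_j$ to split over $K$ or the origin to be singular, we ignore simple roots, and we drop the candidates $-1/\cE_1,\dots,-1/\cE_r$.

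\begin{remark}
In characteristic zero a binomial has no singular point in the torus. So our vertex condition holds automatically unless three or more lines pass through the vertex, and only at such a vertex can (a) exclude a polynomial admitted in \cite{SZ}.
\end{remark}

\subsection{Examples}

Here $K$ is any $p$-adic field. The first example is the basic one of \cite{SZ}.

\begin{example}
Let $f=(y^3-x^2)^2+x^4y^4$. The bounded facet has normal $(3,2)$, and $f\circ\Phi_\gamma=u^{12}t^4(t-1)^2+u^{20}t^8$. There is one singular pair, with $\theta=1$ and lines $2\tau$ and $8$. At the vertex $Q=(4,8)$ we have $\widehat f_Q=u^{12}z^2+u^{20}$. Thus $f$ is arithmetically non degenerate, and the list is $\{-1,-\frac5{12},-\frac9{20}\}$.
\end{example}

The next three polynomials satisfy the printed hypothesis and violate the printed conclusion. Each has a single bounded facet, with normal $(1,1)$ and $d_0=2$.

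\begin{example}[Correction (a)]
Let $W=y-x-x^2-x^3$ and
\[
f=W^2-x^5=(y-x)^2-2x^2(y-x)+x^3(3x-2y)+x^5+x^6 .
\]
The origin is the only singular point. The only root is $\theta=1$, with lines $2\tau$, $1+\tau$, $2$, $3$, $4$. The first three pass through the only vertex $Q=(1,2)$, and $f_Q=W^2-x^5(x+2)$ has no singular point in the torus. The printed list is $\{-1,-\frac34,-\frac12\}$. But $(x,y)\mapsto(x,W)$ is a measure-preserving bijection of $O^2$, so $-\frac7{10}$ is a pole by Section \ref{model}. Here $\widehat f_Q=u^2(z-u)^2$ is singular in the torus.
\end{example}

\begin{example}[Correction (b)]
Let $f=(x-\pi y)^2-y^3$. The only root is $\theta=\pi^{-1}$, with lines $2\tau$ and $1$, and $f_Q=f$. Since $\theta\notin O$, the printed list is $\{-1\}$. But $-\frac56$ is a pole, by Section \ref{model} and a linear change of variables.
\end{example}

\begin{example}[Correction (c)]
Let $f=y^2-x^2(1-x)^3$. The roots $\theta=\pm1$ of the bounded facet each give one vertex $Q=(1,1)$, with $f_Q=y^2-x^2+3x^3$. The printed list is $\{-1\}$. If it were correct, the power series $Z(s,f)$ would converge at $s=-\frac56$, so $|f|^{-5/6}$ would be integrable on $O^2$. But its integral over each of the shrinking sets $(1+\pi^{2n}O)\times\pi^{3n}O$ is at least $1$.
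\end{example}

\section{Integrals near a singular point}

The following theorem is the only substantial step of the proof. The set $\Lambda$ is as in subsection \ref{tame}.

\begin{theorem}\label{step}
Suppose that $\cP(F,\nu)\subset\Lambda$ and that the singular points of $F$ in the torus do not accumulate at the origin. Suppose also that $\omega(F^{\gamma,\theta},a\nu+b)$ is tame at the origin for every multiple root $\theta$ of every bounded facet $\gamma$. Then $\omega=\omega(F,\nu)$ is tame at the origin.
\end{theorem}

\begin{proof}
Let $\gamma_0,\dots,\gamma_{m+1}$ be the facets, numbered so that their normals $n_i=(a_i,b_i)$ run counterclockwise from $(1,0)$ to $(0,1)$. For $k\in\mathbb{N}^2$ put
\[
E_k=\pi^{k_1}O^\times\times\pi^{k_2}O^\times,\qquad \ell_i(k)=\det(n_i,k)=a_ik_2-b_ik_1 .
\]
Thus $\ell_i(k)$ is the valuation of $y^{a_i}/x^{b_i}$ on the \textit{cell} $E_k$. Let $C$ be a large integer and $B=(\pi^{C+1}O)^2$. We must show that $\int_B\omega\in\cR$. Up to a null set, $B$ is the union of the cells with $|\ell_0(k)|>C$ and $|\ell_{m+1}(k)|>C$. By Lemma \ref{smooth}(1), $\omega$ is tame on the part of $B$ in the torus.

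\medskip
\textbf{Strips.} For $1\leq i\leq m$ let $T_i$ be the union of the cells in $B$ with $|\ell_i(k)|\leq C$. The map $\Phi=\Phi_{\gamma_i}$ identifies $T_i$ with the part $u\neq0$ of
\[
U=\{(u,t)\in K\times K^\times\mid -C\leq v(t)\leq C,\ \Phi(u,t)\in B\}.
\]
The set $U$ is open and closed in $K^2$, and it is bounded because $a_i>0$. Hence it is compact. The density $\Phi^*\omega$ is tame at the points of $U$ with $u\neq0$, since $\Phi$ is a change of coordinates there. By (\ref{pullback}) it is also tame at each point $(0,\theta)$: this is the hypothesis if $\theta$ is a multiple root, and Lemma \ref{smooth}(2) otherwise. Therefore $\int_{T_i}\omega=\int_U\Phi^*\omega\in\cR$.

The forms $\ell_i$ are pairwise independent, so only finitely many cells lie in more than one strip. Each of these is a compact open set on which $\omega$ is tame. It follows that the integral over $T_1\cup\dots\cup T_m$ lies in $\cR$.

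\medskip
\textbf{Sectors.} The remaining cells are those with
\begin{equation}\label{rest}
|\ell_j(k)|>C\quad\text{for all }0\leq j\leq m+1 .
\end{equation}
Each such $k$ lies strictly between two consecutive normals. Fix these, say $n_i$ and $n_{i+1}$, and write $k=\alpha n_i+\beta n_{i+1}$ and $\delta=\det(n_i,n_{i+1})>0$. The conditions (\ref{rest}) for $j=i,i+1$ say that $k$ belongs to
\[
S=\{\alpha n_i+\beta n_{i+1}\in\mathbb{Z}^2\mid\alpha,\beta>C/\delta\}.
\]
For any other $j$, the integers $\ell_j(n_i)$ and $\ell_j(n_{i+1})$ are non-zero and of the same sign, so $|\ell_j(k)|\geq\alpha+\beta$. Hence the other conditions exclude only finitely many points of $S$.

Let $p$ be the vertex $\gamma_i\cap\gamma_{i+1}$, and let $c$ be its coefficient in $F$. For any other exponent $p'$ of $F$, the integers $\langle n_i,p'-p\rangle$ and $\langle n_{i+1},p'-p\rangle$ are non-negative and not both zero. So $\langle k,p'-p\rangle>C/\delta$ for $k\in S$. Since $C$ is large, the term with exponent $p$ strictly dominates all others on $E_k$, and
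\[
\int_{E_k}\omega=(1-q^{-1})^2\,|c|^s\,q^{-\langle k,\;sp+(\nu,1)\rangle}\in\cR\qquad(k\in S).
\]
Adding $n_j$ to $k$, for $j=i,i+1$, multiplies this by $\lambda_j=q^{-(a_j\nu+b_j)-N_{\gamma_j}s}$. Now $S$ is the disjoint union of the sets $k+\mathbb{N}n_i+\mathbb{N}n_{i+1}$, where $k$ runs over the finite subset $S_0\subset S$ defined by $\alpha,\beta\leq1+C/\delta$. Thus
\[
\sum_{k\in S}\int_{E_k}\omega=\frac1{(1-\lambda_i)(1-\lambda_{i+1})}\sum_{k\in S_0}\int_{E_k}\omega .
\]
This lies in $\cR$ because $\cP(F,\nu)\subset\Lambda$, and it remains in $\cR$ when finitely many terms are omitted. Adding the strips and the sectors gives $\int_B\omega\in\cR$.
\end{proof}

\section{Main result}

\subsection{Arithmetically non degenerate curves}

\begin{theorem}[Main Theorem]\label{main}
Let $f\in K[x,y]$ be non-constant and arithmetically non degenerate. Then $Z(s,f)$ is a rational function of $q^{-s}$, and every pole has its real part in
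\[
\Lambda=\{-1\}\cup\cP(\Gg(f))\cup\cP(\Gamma^A(f)).
\]
\end{theorem}

\begin{proof}
Let $(\gamma,\theta)$ be a singular pair. Since $\Phi_\gamma$ is an automorphism of the torus, $f^{\gamma,\theta}$ has no singular point with $u\neq0$ and $z\neq-\theta$. By Lemma \ref{dual} and Definition \ref{nondeg}, its bounded facets have no multiple roots, and $\cP(f^{\gamma,\theta},a+b)\subset\Lambda$. Theorem \ref{step} therefore shows that
\begin{equation}\label{inner}
\omega(f^{\gamma,\theta},a+b)\text{ is tame at the origin, for every singular pair }(\gamma,\theta).
\end{equation}

It suffices to prove that $\omega(f,1)$ is tame at every $p\in O^2$. If $p$ is not singular, this is Lemma \ref{smooth}(1). If $p$ is singular and is the origin, it follows from (\ref{inner}) and a second application of Theorem \ref{step}. Any other singular point lies on an axis, so $p=\Phi_\gamma(0,\theta)$ with $\gamma$ unbounded and $\theta\in K^\times$. Then $f^{\gamma,\theta}$ is just $f$ translated from $p$ to the origin, with the variables possibly exchanged, and $a+b=1$. We conclude by (\ref{inner}) if $\theta$ is a multiple root of $\gamma$, and by Lemma \ref{smooth}(2) otherwise.
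\end{proof}

\subsection{Degenerate vertices}

The main theorem is now proved. We close by showing that, over a $p$-adic field, one may keep the printed hypothesis and lengthen the list instead of making correction (a).

Start from the pairs $(f^{\gamma,\theta},a+b)$ given by the singular pairs of $f$. From each $(F,\nu)$ already obtained, form the pairs $(F^{\gamma,\theta},a\nu+b)$, where $\theta$ is a multiple root of a bounded facet $\gamma$ of $\Gg(F)$. Let $\mathcal T$ be the collection of all pairs so obtained. By Lemma \ref{dual}, pairs beyond the initial ones arise only from vertices at which $\widehat f_Q$ is singular in the torus.

\begin{proposition}\label{iterate}
Suppose that $K$ has characteristic zero and that $f$ has no singular point in the torus. Then $\mathcal T$ is finite, and the poles of $Z(s,f)$ have their real parts in
\[
\{-1\}\cup\cP(\Gg(f))\cup\bigcup_{(F,\nu)\in\mathcal T}\cP(F,\nu).
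\]
\end{proposition}

\begin{proof}
By induction, each $F$ that occurs has no singular point with $x\neq0$ near the origin. If the process stops, repeated use of Theorem \ref{step} gives (\ref{inner}), and the rest of the proof of Theorem \ref{main} is unchanged.

That it stops is the classical termination of Newton's algorithm. Otherwise there is an infinite chain of steps. Let $h(F)$ be the ordinate of the leftmost vertex of $\Gg(F)$. A root $\theta$ of multiplicity $e$ satisfies $ae\leq h(F)$ and $h(F^{\gamma,\theta})=e$. So from some $F$ on, the multiplicity is a constant $e\geq2$ and $a=1$. Each step is then a substitution $y=x^b(\theta+z)$, which raises the power of $x$ dividing the polynomial by at least $eb$.

After $n$ such steps we find that $x^{eB_n}$ divides $F(x,\phi_n(x)+x^{B_n}z)$, where $B_n\geq n$ and the polynomials $\phi_n$ tend to a series $\phi\in xK[[x]]$. Differentiating in $z$ and letting $n\to\infty$ gives $F(x,\phi)=F_y(x,\phi)=0$, whence also $F_x(x,\phi)=0$. Over a valued field of characteristic zero, a system of polynomial equations with a solution in $xK[[x]]$ has a convergent solution there \cite[Theorem 1.2]{A}. Its graph consists of singular points of $F$, a contradiction.
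\end{proof}

\end{document}
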